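# Shortcuts to adiabaticity by staggered focusing: logarithmic-time expansion of a unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known exact shortcuts to adiabaticity (STA) for an anisotropically trapped unitary Fermi gas are self-similar and require a time-dependent trap aspect ratio. We show that, in a trap of bounded strength that is never inverted, all of them take a time at least proportional to the expansion factor $b_f$. We then construct STA that take a time proportional to $\ln b_f$, for any fixed accuracy of the full many-body state and at any temperature. The axes of the cloud are focused at different instants, which keeps the atoms apart while the interaction remains on resonance. The coefficient of the logarithm is optimal. Logarithmic time is also attained with the laser power as the only control, a setting in which no self-similar STA exists.

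---

Moving a strongly coupled quantum system quickly between two equilibrium states is difficult, because neither its spectrum nor its dynamics can in general be computed. Shortcuts to adiabaticity (STA) [1,2] avoid this difficulty when a symmetry makes the evolution self-similar [3–5].

For the unitary Fermi gas, Papoular and Stringari found exact STA in anisotropic traps [6], and Deng *et al.* realized them by controlling the trap aspect ratio in time [7]. Later experiments implemented anisotropic strokes designed with hydrodynamic equations [8,9], whose accuracy is limited by shear viscosity [9], and reversible self-similar driving out of equilibrium [10]. To our knowledge, all protocols justified by the many-body Schrödinger equation of this gas remain self-similar. Time-optimal control is well developed for a single oscillator [11,12]. There, repeated focusing gives an expansion time logarithmic in the expansion factor, even if the trap cannot be inverted [13]. Whether a strongly coupled gas in an anisotropic trap admits this speedup has remained unclear.

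In this Letter, we show that self-similar protocols cannot achieve it, and we construct protocols that do. They use the trap as a sequence of astigmatic lenses. Matter-wave lenses have been applied to gases whose interactions are first switched off or suppressed [14–16]. Here the interaction stays on resonance, and its effect is bounded uniformly in the total magnification. Related single-particle ideas are the generation of dilations by strong quadratic pulses [17] and the refocusing of three axes by one intensity control [18].

We consider $N$ fermions in two spin states and set $\hbar=m=1$. The Hamiltonian is

$$
H(t)=H_{\rm int}+\frac12\sum_{j=x,y,z}\omega_j^2(t)\sum_{i=1}^N r_{ij}^2 , \tag{1}
$$

where $H_{\rm int}$ contains the kinetic energy and the zero-range interaction at unitarity [19]. The initial trap is anisotropic, with smallest frequency $\omega_{0z}$ and largest frequency $\omega_{0r}>\omega_{0z}$. Let $D_b$ be the unitary dilation of all coordinates by $b$, and let $R^2=\sum_i\mathbf r_i^2$. For an eigenstate $\Phi$ of energy $E$ in the initial trap,

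$$
\Psi(t)=e^{-iE\int_0^t dt'/b^2}\,e^{i\dot bR^2/2b}\,D_b\Phi \tag{2}
$$

is an exact solution provided that [6]

$$
\omega_j^2(t)=\frac{\omega_{0j}^2}{b^4}-\frac{\ddot b}{b}. \tag{3}
$$

A self-similar STA takes $(b,\dot b)$ from $(1,0)$ to $(b_f,0)$.

The gas starts in a Gibbs state $\rho_0$ at any temperature $T\ge0$. The target $\rho_{b_f}=D_{b_f}\rho_0D_{b_f}^\dagger$ is the Gibbs state at temperature $T/b_f^2$ in the trap $\omega_{0j}/b_f^2$, with $b_f>1$. For a protocol with propagator $U$, we measure the error by the trace distance

$$
\tfrac12\left\|U\rho_0U^\dagger-\rho_{b_f}\right\|_1 . \tag{4}
$$

It bounds the error in the probability of every measurement outcome on the whole gas. The trap is bounded and never inverted:

$$
0\le\omega_j(t)\le\Omega_j,\qquad \Omega_j\ge\omega_{0j},\qquad \Omega\equiv\min_j\Omega_j . \tag{5}
$$

All statements below are proved in the Supplemental Material.

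We first determine how fast a self-similar STA can be. Equation (3) fixes $\omega_r^2-\omega_z^2=(\omega_{0r}^2-\omega_{0z}^2)/b^4$. A bounded trap therefore cannot compress the cloud far, and this limits the speed of any later expansion. Every self-similar STA that obeys Eq. (5) has a duration

$$
t_f\ge\beta\,\frac{b_f-1}{\omega_{0z}},\qquad
\beta=\left(\frac{\omega_{0r}^2-\omega_{0z}^2}{\Omega_r^2}\right)^{1/4}. \tag{6}
$$

Any anisotropy thus excludes logarithmic time within this class.

The linear law is attained by applying the bang-bang control of a single oscillator [11,12] to the softest axis. One sets $\omega_z=0$ for a time $(b_f-1/b_f)/\omega_{0z}$, and then $\omega_z=\omega_{0z}$ for a time $\arctan(1/b_f)/\omega_{0z}$. The other axes follow Eq. (3). This STA is exact and lasts

$$
t_1(b_f)=\frac{b_f-1/b_f+\arctan(1/b_f)}{\omega_{0z}}\le\frac{b_f}{\omega_{0z}} . \tag{7}
$$

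For $\Omega_j=\omega_{0j}$ and $b_f\le3$, no exact STA is faster, whether self-similar or not. With $b_f=3$ and the axial frequency $2\pi\times1324.7$ Hz quoted in Ref. [7], this minimum is $0.36$ ms, compared with the $3$ ms used there. For the aspect ratio $11.6$ of that experiment, $\beta=0.998$, so Eqs. (6) and (7) nearly coincide at large $b_f$.

To beat Eq. (6), self-similarity must be given up. Consider the classical trajectories

$$
\ddot c_j+\omega_j^2(t)c_j=0,\qquad c_j(0)=1,\quad \dot c_j(0)=0 . \tag{8}
$$

A zero of $c_j$ is a focus of axis $j$. We call a piecewise constant modulation a *staggered sequence of gain $\Gamma$* if it ends with $c_j=\pm\Gamma$ and $\dot c_j=0$ on every axis, and the three $c_j$ never vanish simultaneously.

The idea is that two atoms can interact only if all three of their coordinates coincide. In a cloud already expanded by a large factor $b$, the internal motion is slow on the time scale of the sequence. While one axis passes through a focus, the atoms stay separated along another.

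To make this quantitative, fix an exponent $0<s<1/2$ and let $G={\rm Tr}\,\rho_0\sum_i|\mathbf p_i|^{2s}$. This moment is finite because the momentum distribution decays as $p^{-4}$ [20]. The propagator of a staggered sequence satisfies

$$
\tfrac12\left\|U\rho_bU^\dagger-\rho_{\Gamma b}\right\|_1
\le C_s\sqrt{NG}\left(\frac{N^2\sqrt K}{b}\right)^{s}. \tag{9}
$$

Here $C_s$ depends only on $s$, and the time $K$ is determined by the classical motion. The essential point is that $K$ stays bounded when a cycle of gain $q>1$ is repeated any number of times. The gain then grows exponentially with the duration, while the error bound does not grow.

Armed with Eq. (9), we can state the main result. Let $t_{\min}(b_f,\varepsilon)$ be the infimum of the durations of all protocols that obey Eq. (5) and have error at most $\varepsilon$. For $0<\varepsilon\le1/2$,

$$
\frac{\kappa}{\Omega}\,(\ln b_f-C_0)\;\le\; t_{\min}(b_f,\varepsilon)\;\le\;\frac{\kappa}{\Omega}\,\ln b_f+C\,\varepsilon^{-1/s}. \tag{10}
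$$

The number $\kappa\approx4.10$ is the positive root of

$$
\tfrac12\kappa\ln(1+\kappa^2)=\pi+\kappa-\arctan\kappa . \tag{11}
$$

The constant $C_0$ is numerical. The constant $C$ is independent of $b_f$ and $\varepsilon$, and is bounded by a polynomial in $N$ and $G$.

The lower bound in Eq. (10) is that of one oscillator, namely the center of mass. The upper bound says that anisotropy and resonant interactions together cost only an additive constant. In terms of temperature, self-similar protocols give at best $T_f/T\propto t_f^{-2}$, whereas staggered ones give $T_f/T\propto e^{-2\Omega t_f/\kappa}$ at fixed accuracy.

The protocol is explicit. The exact STA of Eq. (7) first expands the cloud to a size $b_1$ set by the desired accuracy. Each axis then repeats the cycle

$$
\omega_j=\Omega\ \text{ for }\ \frac{\pi}{2\Omega},\qquad
\omega_j=0\ \text{ for }\ \frac{\kappa}{\Omega},\qquad
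\omega_j=\Omega\ \text{ for }\ \frac{\arctan(1/\kappa)}{\Omega}, \tag{12}
$$

whose gain is $q=\sqrt{1+\kappa^2}\approx4.22$. The $z$ axis is delayed by half a cycle.

Finally, we show that control of the aspect ratio is unnecessary. Suppose that only the laser power can be varied, so that

$$
\omega_j^2(t)=u(t)\,\omega_{0j}^2 . \tag{13}
$$

Equation (3) for two different axes then forces $\ddot b=0$, so there is no self-similar STA at all. Staggered sequences, however, exist for every anisotropic trap. With $0\le u\le1$ they give error at most $\varepsilon\le 1/2$ in a time

$$
t_f\le A\ln b_f+C'\varepsilon^{-1-2/s}. \tag{14}
$$

Here $A$ depends only on the $\omega_{0j}$, and $C'$ is independent of $b_f$ and $\varepsilon$. If the power is nonnegative but unbounded, any given $b_f$ can be reached in an arbitrarily short time, with an error $O(t_f^{s/2})$ as $t_f\to0$. Running any of these protocols backwards gives a compression with the same error.

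These results have three limitations. First, the staggered protocols are arbitrarily accurate but not exact, and we do not know whether zero error is possible in logarithmic time. Second, the trace distance controls the distribution of the final energy but not its mean, to which rare energetic atoms may contribute strongly. Third, the additive constants are large for a macroscopic cloud, since we bound the error of the entire $N$-body state. Equations (10) and (14) are thus asymptotic statements about ideal harmonic traps, and Eq. (7) is the relevant protocol for modest expansions.

In conclusion, self-similar STA of an anisotropic unitary Fermi gas obey a linear speed limit in bounded, non-inverted traps. Staggered focusing reduces the time to a logarithm with the optimal coefficient, and logarithmic time remains possible with the laser power alone. The focusing stage uses only the short range of the interaction, so strong coupling need not slow down the control of a trapped gas.

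---

## Supplemental Material

### Self-similar shortcuts in a bounded anisotropic trap

We work within the standard zero-range model [19] and take the following properties as given.

**(a)** For constant frequencies, $H$ is self-adjoint on wave functions that are antisymmetric within each spin component. A smooth, rapidly decaying function that vanishes whenever two opposite-spin atoms are closer than some $\delta>0$ satisfies the Bethe–Peierls conditions trivially. It lies in the domain of $H$, and $H$ acts on it as the ideal-gas Hamiltonian.

**(b)** Equation (2) solves the Schrödinger equation whenever Eq. (3) holds [6]. This is verified pointwise in time, so it also applies when $\dot b(0)\ne0$.

**(c)** The center of mass separates [21]. Each $Z_j=N^{-1/2}\sum_i r_{ij}$ is an oscillator of unit mass and frequency $\omega_j(t)$, and its state in $\rho_0$ is Gaussian.

**(d)** The moments $G$ and $\langle R^4\rangle={\rm Tr}\,\rho_0R^4$ are finite.

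*Proof of Eq. (6).* From Eqs. (3) and (5), $(\omega_{0r}^2-\omega_{0z}^2)/b^4\le\Omega_r^2$, so $b\ge\beta$ at all times. Moreover,

$$
\frac{d}{dt}\left(\dot b^2+\frac{\omega_{0z}^2}{b^2}\right)=-2\omega_z^2\,b\dot b . \tag{S1}
$$

Each maximal interval with $\dot b>0$ starts at rest, at some $b\ge\beta$. On that interval the bracket does not increase, so $\dot b\le\omega_{0z}/\beta$. Integration gives Eq. (6).

*Proof of Eq. (7).* Set $\omega_{0z}=1$. While $\omega_z=0$ we have $b^2=1+t^2$. Switch at $t=b_f-1/b_f$, where $b^2=b_f^2+b_f^{-2}-1$. Afterwards $\dot b^2+b^2+b^{-2}$ is conserved and equals $b_f^2+b_f^{-2}$. Hence $b^2=b_f^2\cos^2t'+b_f^{-2}\sin^2t'$, where $t'$ is the remaining time. Matching at the switch gives $t'=\arctan(1/b_f)$.

Since $b\ge1$, the frequencies $\omega_j^2=\omega_z^2+(\omega_{0j}^2-1)/b^4$ lie in $[0,\omega_{0j}^2]$. The protocol therefore obeys Eq. (5).

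*Optimality for $b_f\le3$ and $\Omega_j=\omega_{0j}$.* Keep $\omega_{0z}=1$. For an arbitrary protocol, let $b(t)$ now denote the width of $Z_z$ in units of its initial value. It obeys $\ddot b+\omega_z^2b=b^{-3}$ with $0\le\omega_z\le1$. An exact STA must end at $(b,\dot b)=(b_f,0)$. Suppose that $t_f<t_1(b_f)$.

Assume first that $b\ge1$ throughout, and let $b_m\ge b_f$ be its maximum. Where $\dot b>0$, the quantity $\dot b^2+b^{-2}$ does not increase and $\dot b^2+b^{-2}+b^2$ does not decrease. Each ascending interval begins and ends at rest within $[1,b_m]$, so

$$
\dot b^2\le\min\left\{1-b^{-2},\ b_m^2+b_m^{-2}-b^2-b^{-2}\right\}.
$$

The protocol of Eq. (7) with target $b_m$ saturates this bound at every $b$. Thus $t_f\ge t_1(b_m)\ge t_1(b_f)$, a contradiction.

Otherwise $b$ has a global minimum $b_-<1$ at some time $t_-$. Write $b^2=c^2+d^2$, where $c$ and $d$ solve the oscillator equation with initial data $(1,0)$ and $(0,1)$. Sturm comparison gives $c\ge\cos t$ on $[0,\pi/2]$ and $d\ge\sin t$ on $[0,\pi]$. Hence $t_->\pi/2$, and $b_-\ge\sin t_-$ because $t_f<3$.

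The same comparison backwards from $t_f$ gives $b^2\ge b_f^2\cos^2t'+b_f^{-2}\sin^2t'\ge1$ for $t'=t_f-t\le\arctan b_f$. It follows that

$$
t_-<t_1(b_f)-\arctan b_f\le t_1(3)-\arctan3<1.74,
$$

so $b_->0.98$. By Eq. (S1), $\dot b^2\le b_-^{-2}-b^{-2}$ on ascending intervals. Therefore

$$
t_f\ge t_-+b_-\sqrt{b_f^2-b_-^2}>\frac\pi2+0.98\,(b_f-1)>b_f\ge t_1(b_f),
$$

which is again a contradiction.

### Staggered focusing with zero-range interactions

Consider a staggered sequence of gain $\Gamma$ on $[0,t_s]$. For each axis, choose any second solution $d_j$ of the oscillator equation with $c_j\dot d_j-\dot c_jd_j=1$. Put $\tau_j=d_j/c_j$, so that $\dot\tau_j=1/c_j^2$.

The $c_j$ have no common zero. By compactness, $[0,t_s]$ can be divided into finitely many intervals $I=[a_I,a_I']$, each with an axis $j(I)$ on which $c_{j(I)}$ does not vanish. Define

$$
K=\sum_I\left(|\tau_{j(I)}(a_I)|+|\tau_{j(I)}(a_I')|\right)+\max_j|\tau_j(0)|+\max_j|\tau_j(t_s)| . \tag{S2}
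$$

Let $\Pi$ reflect all atoms along each axis with $c_j(t_s)<0$, and let $\Delta$ be the Laplacian in $3N$ dimensions. Let $\mathcal S$ be the set of smooth, compactly supported wave functions that vanish near every hyperplane $r_{ij}=r_{i'j}$, where $i$ and $i'$ have opposite spins.

*States in $\mathcal S$.* We claim that, for a phase $\theta$ independent of $\psi$,

$$
\left\|U\psi-e^{i\theta}\Pi D_\Gamma\psi\right\|\le K\|\Delta\psi\|,\qquad\psi\in\mathcal S . \tag{S3}
$$

The ideal-gas propagator $U_0(t)$ is a product of three commuting factors $M_j(t)$, one per axis. Let $P_j^2=\sum_ip_{ij}^2$ and $\xi=(r_{1j},\dots,r_{Nj})$. On an interval where $c_j\ne0$, the lens transformation [22] gives

$$
M_j(t)=e^{i\theta_j}\,W_j(t)\,e^{-i[\tau_j(t)-\tau_j(0)]P_j^2/2},\qquad
(W_jf)(\xi)=|c_j|^{-N/2}e^{i\dot c_j\xi^2/2c_j}f(\xi/c_j). \tag{S4}
$$

Indeed, both sides induce the same linear map of positions and momenta and solve the same Schrödinger equation. The phase $\theta_j$ is therefore constant on the interval.

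Introduce the ideal-gas solution

$$
g(t)=U_0(t)\,V\psi,\qquad V=e^{-i\sum_l\tau_l(0)P_l^2/2}.
$$

On an interval $I$ with $j=j(I)$, introduce also the trial state

$$
\phi(t)=U_0(t)\,V\,e^{i\tau_j(t)P_j^2/2}\,\psi .
$$

By Eq. (S4), the operator that acts on the $j$ coordinates in $\phi$ is just $W_j$, a rescaling times a phase. The other factors do not involve these coordinates. Hence $\phi(t)$ is smooth, decays rapidly, and vanishes whenever two opposite-spin atoms have close $j$ coordinates. This remains true when another axis is at a focus.

By property (a), $H$ acts on $\phi$ as the ideal-gas Hamiltonian. Consequently

$$
\|(i\partial_t-H)\phi\|=\tfrac12\dot\tau_j\|P_j^2\psi\|,\qquad
\|\phi-g\|\le\tfrac12|\tau_j|\,\|P_j^2\psi\| .
$$

Apply Duhamel's formula on $I$, and pass from $\phi$ to $g$ at both ends. Since $\|P_j^2\psi\|\le\|\Delta\psi\|$,

$$
\|U(a_I',a_I)\,g(a_I)-g(a_I')\|\le\left(|\tau_j(a_I)|+|\tau_j(a_I')|\right)\|\Delta\psi\| .
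$$

These errors add, because $U$ is unitary. At the two ends of the sequence,

$$
g(0)=V\psi,\qquad g(t_s)=e^{i\theta}\Pi D_\Gamma\,e^{-i\sum_l\tau_l(t_s)P_l^2/2}\psi .
$$

Removing the two exponentials of $P_l^2$ costs at most the last two terms of Eq. (S2) times $\|\Delta\psi\|$. This proves Eq. (S3).

*General states.* Let $\psi$ be normalized, with $G_\psi=\langle\psi|\sum_i|\mathbf p_i|^{2s}|\psi\rangle<\infty$. In this paragraph, $\lesssim$ hides constants that depend only on $s$. For $k>0$, let $\varphi$ be the projection of $\psi$ onto $\sum_i\mathbf p_i^2\le k^2$. The inequality $(\sum_i\mathbf p_i^2)^s\le\sum_i|\mathbf p_i|^{2s}$ gives

$$
\|\psi-\varphi\|,\quad k^{-1}\|\nabla\varphi\|,\quad k^{-2}\|\Delta\varphi\|\ \le\ k^{-s}\sqrt{G_\psi}. \tag{S5}
$$

Let $\Sigma$ be the union of the slabs $|r_{ij}-r_{i'j}|\le1/k$ over axes and opposite-spin pairs. There are at most $N^2$ of them. For an interval $J$, the Hölder and one-dimensional Sobolev inequalities give

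$$
\|f\|_{L^2(J)}\le|J|^s\|f\|_{L^{2/(1-2s)}}\lesssim|J|^s\,\big\||p|^sf\big\|_{L^2}.
$$

Apply this in the variable $r_{ij}$, integrate the square over the other variables, and sum over the slabs. The result is

$$
\|\varphi\|_{L^2(\Sigma)}\lesssim k^{-s}\sqrt{NG_\psi}. \tag{S6}
$$

Fix a smooth even function $0\le h\le1$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$. Let $\chi=\prod h\big(k(r_{ij}-r_{i'j})\big)$, with one factor per slab. Multiplication by $\chi$ preserves the exchange symmetry. We have $|\nabla\chi|\lesssim N^2k$ and $|\Delta\chi|\lesssim N^4k^2$, and $\chi=1$ outside $\Sigma$. Equations (S5) and (S6) then yield

$$
\|\psi-\chi\varphi\|\lesssim k^{-s}\sqrt{NG_\psi},\qquad
\|\Delta(\chi\varphi)\|\lesssim N^4k^{2-s}\sqrt{NG_\psi}.
$$

Cutting off at large distances approximates $\chi\varphi$ by elements of $\mathcal S$ in the Sobolev norm $H^2$. So Eq. (S3) applies to $D_b\chi\varphi$, for which $\|\Delta D_b\chi\varphi\|=b^{-2}\|\Delta(\chi\varphi)\|$. By unitarity,

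$$
\left\|UD_b\psi-e^{i\theta}\Pi D_{\Gamma b}\psi\right\|\lesssim k^{-s}\sqrt{NG_\psi}\left(1+\frac{KN^4k^2}{b^2}\right). \tag{S7}
$$

Choose $k=b/(N^2\sqrt K)$ and average over the eigenstates of $\rho_0$. The trace distance is convex, and for pure states it is at most the norm distance. Also, the average of $\sqrt{G_\psi}$ is at most $\sqrt G$, and $\Pi$ commutes with $\rho_0$. This proves Eq. (9).

*Repeated cycles.* Suppose that a cycle of duration $t_c$ takes $(c_j,\dot c_j)=(1,0)$ to $(\pm q,0)$, with $q>1$. Its transfer matrix has unit determinant, so its other eigenvalue is $\pm1/q$. Choose $d_j$ to be the corresponding solution, normalized to unit Wronskian. Then

$$
\tau_j(t+t_c)=\tau_j(t)/q^2 . \tag{S8}
$$

If the partition is repeated periodically, the sum in Eq. (S2) is geometric. Hence $K$ is bounded independently of the number of cycles.

### The minimum expansion time

*Upper bound in Eq. (10).* The three steps of Eq. (12) act as

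$$
(c,\dot c):\ (1,0)\to(0,-\Omega)\to(-\kappa,-\Omega)\to(-q,0).
$$

By Eq. (11), their total duration is $t_c=(\pi+\kappa-\arctan\kappa)/\Omega=(\kappa/\Omega)\ln q$.

Let the $x$ and $y$ axes perform $n$ cycles and then wait for $t_c/2$ with their confinement off. Let the $z$ axis wait first and then perform $n$ cycles. During a wait, $\dot c_j=0$ and $c_j$ is constant. The zeros of $c_x$ and $c_z$ alternate at intervals of $t_c/2$, so this is a staggered sequence of gain $q^n$.

Place the partition points midway between consecutive zeros. Equation (S8) holds on each axis while it is cycling, and a wait changes $\tau_j$ by at most $t_c/2$. Hence $K\le K_0$ for all $n$, where $\Omega K_0$ is a numerical constant. Set

$$
b_*=\max\left\{1,\ N^2\sqrt{K_0}\left(C_s\sqrt{NG}/\varepsilon\right)^{1/s}\right\}.
$$

If $b_f<qb_*$, use Eq. (7) alone. Otherwise choose $n\ge1$ such that $b_1=b_fq^{-n}$ lies in $[b_*,qb_*)$. Expand exactly to $b_1$ by Eq. (7), apply the sequence, and switch to the final trap. By Eq. (9), the error is at most $\varepsilon$. In both cases,

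$$
t_f\le\frac{\kappa}{\Omega}\ln b_f+\frac{qb_*}{\omega_{0z}}+\frac{t_c}{2},
$$

which is the upper bound.

*Lower bound in Eq. (10).* The logarithmic law for one oscillator is known [13]. We include the classical estimate that fixes its coefficient. Take an axis with $\Omega_j=\Omega$, set $\Omega=1$, and write $u=\omega_j^2\in[0,1]$. For a nonzero solution $(c,\dot c)=\varrho\,(\cos\alpha,-\sin\alpha)$ of the oscillator equation,

$$
\dot\varrho/\varrho=-(1-u)\sin\alpha\cos\alpha,\qquad\dot\alpha=u+(1-u)\sin^2\alpha .
$$

With $w=-\cot\alpha$, define the continuous $\pi$-periodic function

$$
F(\alpha)=-\frac1\kappa+\max\left\{0,\ w-\frac{w^2}{\kappa}\right\}.
$$

The inequality $\dot\varrho/\varrho-1/\kappa\le F(\alpha)\dot\alpha$ holds for $u=1$ and for $u=0$. Both sides are affine in $u$, so it holds on $[0,1]$. Furthermore,

$$
\int_0^\pi F\,d\alpha=\tfrac12\ln(1+\kappa^2)-1-\frac{\pi-\arctan\kappa}{\kappa}=0 .
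$$

The middle expression increases from $-\infty$ to $\infty$ as a function of $\kappa>0$, so the root in Eq. (11) is unique. Since $F$ has zero mean, $\varrho(t)\le C_1e^{t/\kappa}\varrho(0)$ with $C_1=\exp\int_0^\pi|F|\,d\alpha$.

By property (c), the final distribution of $Z_j$ is a centered Gaussian. Its width, relative to the initial width $\sigma$, is $B=(c^2+\omega_{0j}^2d^2)^{1/2}$, where $c$ and $d$ have initial data $(1,0)$ and $(0,1)$. Since $\omega_{0j}\le1$, we get $B\le\sqrt2\,C_1e^{t_f/\kappa}$.

The event $|Z_j|\le2B\sigma$ has probability above $0.95$ in the final state. In the target state, whose width is $b_f\sigma$, its probability is below $1.6\,B/b_f$. An error of at most $1/2$ therefore requires $B\ge b_f/4$. This gives the lower bound with $C_0=\ln(4\sqrt2\,C_1)$.

### Control by the laser power alone

We first show that there is a $q_0>1$ such that every gain $q\in(1,q_0)$ is realized by a staggered sequence of the form (13) with $0\le u\le1$.

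Let $\nu_1,\dots,\nu_\ell$ be the distinct values of $\omega_{0j}/\sqrt2$, where $\ell=2$ or $3$. Write $u=\frac12+\delta u$ and $w_j=e^{i\nu_jt}(c_j+i\dot c_j/\nu_j)$. Then $c_j={\rm Re}(e^{-i\nu_jt}w_j)$ and

$$
\dot w_j=-2i\nu_j\,\delta u\;e^{i\nu_jt}c_j .
$$

The reference solution $\delta u=0$ has $w=\mathbf 1=(1,\dots,1)$ and $c_j=\cos\nu_jt$. To first order, a control on an interval $I$ changes $w_j$ by

$$
\delta w_j=-i\nu_j\int_I\delta u\,\left(1+e^{2i\nu_jt}\right)dt .
$$

The $2\ell$ real functions $1+\cos2\nu_jt$ and $\sin2\nu_jt$ are linearly independent on $I$. This linear map is therefore invertible on some $2\ell$-dimensional space of step functions.

The implicit function theorem now gives local controllability. For every $I$ and every $\eta\in(0,\frac12]$ there is a radius $\delta>0$ with the following property. Any $w$ within $\delta$ of $\mathbf 1$, componentwise, can be steered during $I$ to any other such point by a step function with $|\delta u|<\eta$. For small $\eta$ and $\delta$, each $c_j$ stays $C^1$-close to $\cos\nu_jt$ on $I$. There are two cases.

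*The functions $\cos\nu_jt$ have no common zero.* Fix $I=[0,t_a]$, and take $\eta$ and $\delta$ so small that the $c_j$ have no common zero on $I$. By Dirichlet's approximation theorem, there is a $t_c>t_a$ with $|e^{i\nu_jt_c}-1|<\delta/2$ for all $j$. For $1<q<1+\delta/2$, steer $\mathbf 1$ to $w_j=qe^{i\nu_jt_c}$ during $I$, and then keep $u=\frac12$. For $t\ge t_a$ we have $c_j=q\cos\nu_j(t_c-t)$. These functions have no common zero, and they end at $(c_j,\dot c_j)=(q,0)$.

*The functions $\cos\nu_jt$ have a first positive common zero $t_a$.* Then $e^{2i\nu_jt_a}=-1$, and $t_a$ is their only common zero in $[0,2t_a]$. Take a small $\gamma\ne0$ and $q$ close to $1$. During $[0,t_a]$, steer $\mathbf 1$ to the point with $w_2=e^{i\gamma}$ and all other components equal to $1$. During $[t_a,2t_a]$, steer this point to $q\mathbf 1$. The final values are $(c_j,\dot c_j)=(-q,0)$.

In a fixed neighborhood of $t_a$, the function $c_1$ is strictly monotone and vanishes only at $t_a$. There $c_2=\pm\sin\gamma\ne0$. Outside this neighborhood, closeness to the reference solution excludes a common zero. The sequence is thus staggered, with $t_c=2t_a$.

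*Proof of Eq. (14).* Fix one such cycle. By Eq. (S8), its repetitions have uniformly bounded $K$. Choose $b_*$, $n$ and $b_1<qb_*$ as in the previous section, with this bound on $K$ and with $\varepsilon/2$ in place of $\varepsilon$. If $b_f<qb_*$, take $n=0$ and $b_1=b_f$.

To reach $b_1$ with the power alone, set $b=1+vt$ and $u=b^{-4}\le1$. Equation (3) then holds exactly, because $\ddot b=0$. Up to a constant phase, the solution (2) starts at $e^{ivR^2/2}\Phi$ and ends at $D_{b_1}e^{ivb_1R^2/2}\Phi$. Dropping the two quadratic phases costs at most

$$
\tfrac12v(1+b_1)\|R^2\Phi\|\le vb_1\|R^2\Phi\|
$$

in norm. The thermal average of this error is at most $vb_1\langle R^4\rangle^{1/2}$. Choose $v$ so that this equals $\varepsilon/2$, and then apply the $n$ cycles. The total error is at most $\varepsilon$, and

$$
t_f\le\frac{t_c}{\ln q}\,\ln b_f+\frac{2q^2b_*^2\langle R^4\rangle^{1/2}}{\varepsilon}.
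$$

Since $b_*=O(\varepsilon^{-1/s})$, this is Eq. (14).

*Unbounded power.* Given $b_f$, choose $n$ such that $q=b_f^{1/n}<q_0$, and let $u(t)$ consist of $n$ cycles of gain $q$. For $\lambda>1$, the control $\lambda^2u(\lambda t)\ge0$ has trajectories $c_j(\lambda t)$. It is staggered with the same gain $b_f$, while both its duration and its $K$ are divided by $\lambda$. Equation (9) with $b=1$ gives an error $O(\lambda^{-s/2})=O(t_f^{s/2})$.

*Compression.* The reversed protocol has propagator $\Theta U^\dagger\Theta^{-1}$, where $\Theta$ is complex conjugation. Both Gibbs states are invariant under $\Theta$, so the error (4) is unchanged.
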